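# Intersection cohomology of torus actions beyond complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a recursion for the intersection cohomology, with its Hodge structure, of a complete normal variety with a torus action of arbitrary complexity. It also determines the decomposition theorem for the contraction map. We obtain closed formulas for all actions of complexity two, and in every complexity when the divisorial fan has normal crossing support on a smooth base of Picard number one.

## 1. Introduction

A *T-variety* is a normal irreducible complex variety $X$ with an effective action of $T=(\mathbb C^*)^n$. Put $m=\dim X$. The *complexity* is $c=m-n$. Altmann, Hausen and Süss [AH, AHS] describe $X$ by polyhedral divisors on a $c$-dimensional variety $Y$. The description comes with a proper birational *contraction map* $\pi:\tilde X\to X$.

**Previous results.**

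* For $c=0$, the groups $IH^*(X)$ are given by Stanley's recursion [St1, DL, Fi].
* For $c=1$, Agustín Vicente and Langlois computed $IH^*(\tilde X)$ in [AL1]. In [AL2] they found the shape of the decomposition theorem for $\pi$ and an algorithm for the Betti numbers of $IH^*(X)$.
* The best result is due to Agustín Vicente, Bonala and Langlois [ABL, Theorems A–C], again for $c=1$. The extra summands of $\pi_*IC_{\tilde X}$ are unshifted and live on orbit closures of even codimension. The Betti numbers have a closed formula. A complete $X$ is rational if and only if $IH^{\rm odd}(X)=0$.
* In any complexity, Kirwan [Ki] and Braden [Br] express $IH^*(X)$, for projective $X$, through a pure complex on the fixed locus. They do not compute this complex from the polyhedral data. I know of no analogue of [AL2] or [ABL] for $c\ge2$.

**New results.**

* Theorem A removes the hypothesis $c=1$ from the main theorem of [AL2]. It computes $IH^*(X)$ and all summands of $\pi_*IC_{\tilde X}$ by operations on varieties of dimension at most $c$.
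* Theorem B is a closed formula in every complexity, under a hypothesis that always holds for $c=1$. It contains the formula of [ABL].
* Theorem C gives closed formulas for **all** T-varieties of complexity two. Shifted summands, supports of odd codimension and non-toric supports now occur. Corollary 2 decides when $IH^{\rm odd}(X)$ vanishes.

Theorem A uses the geometry of the quotients of $X$ as well as polyhedra. This is unavoidable, since $V\times\mathbb P^1$ is a T-variety for every normal variety $V$.

Three ideas are borrowed: hyperbolic localization [Br], truncating by weight rather than degree [DL, Sa2], and inversion in an incidence algebra [St2, CMM, AL2].

## 2. Statements

### 2.1 Hodge modules

Let $K(S)$ be the Grothendieck group of mixed Hodge modules on a possibly reducible variety $S$ [Sa1]. It is free on the simple pure Hodge modules, so it is graded by weight. We write $\xi_{<w}$ and $\xi_{=w}$ for the corresponding parts of a class $\xi$. Multiplication by $L=[\mathbb Q(-1)]$ raises weights by two. Verdier duality $\mathbb D$ negates them.

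Let $\int_S:K(S)\to K(\mathrm{pt})$ be pushforward with compact support, and put $[S]=\int_S[\mathbb Q_S]$. For irreducible $S$ put $I_S=IC_S[-\dim S]$ and
$$\operatorname{ih}(S)=\int_S[I_S]=\sum_j(-1)^j[IH_c^j(S)].$$
If $S$ is complete, then $IH^j(S)$ is polarizable of weight $j$. So $\operatorname{ih}(S)$ determines every $IH^j(S)$ as a Hodge structure.

### 2.2 Cones

For a pointed rational cone $C$, Stanley's polynomial $g(C)=\sum g_i(C)L^i$ is defined by $g(0)=1$ and
$$g(C)=-\Big(\sum_{C'<C}(L-1)^{\dim C-\dim C'}g(C')\Big)_{<\dim C},$$
where $C'$ runs over the proper faces. In particular, $g(C)$ has weights $<\dim C$ if $C\neq0$. Put
$$\gamma(C)=g_{(\dim C-1)/2}(C),$$
which is zero when $\dim C$ is even.

We use two known facts. Here $C/C'$ is the image of $C$ in $\operatorname{span}C/\operatorname{span}C'$, and $\vee$ denotes the dual cone.

**(T1)** On the orbit with cone $C$ of a toric variety $S$, the cohomology sheaves of $I_S$ are the constant variations $\mathbb Q(-i)^{g_i(C)}$ in degree $2i$ [Sa2, Theorem 1].

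**(T2)** For $C\ne0$ we have $\sum_{C'\le C}(-1)^{\dim C/C'}g(C')\,g((C/C')^\vee)=0$ [St2, §8].

### 2.3 Polyhedral divisors

We recall the theory of [AH]. Let $M$ and $N$ be the character and cocharacter lattices of $T$. Let $U$ be smooth and projective over an affine variety.

A *proper polyhedral divisor* on $U$ is a sum $\mathfrak D=\sum\Delta_j\otimes B_j$. The $B_j$ are prime divisors, and the $\Delta_j\subset N_{\mathbb Q}$ are polyhedra with a common pointed tail cone $\sigma$. The divisor $\mathfrak D(u)=\sum\min\langle u,\Delta_j\rangle B_j$ must be semiample for $u\in\sigma^\vee$, and big for $u$ in the interior. Put
$$A_u=H^0(U,\mathcal O(\mathfrak D(u)))\chi^u,\qquad X(\mathfrak D)=\operatorname{Spec}\bigoplus_uA_u,\qquad \tilde X(\mathfrak D)=\operatorname{Spec}_U\bigoplus_u\mathcal O(\mathfrak D(u))\chi^u,$$
where $u$ runs over $\sigma^\vee\cap M$. Every affine T-variety has the form $X(\mathfrak D)$. There are natural maps
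$$\pi:\tilde X(\mathfrak D)\to X(\mathfrak D),\qquad \varphi:\tilde X(\mathfrak D)\to U,\qquad \vartheta_u:U\to Y_u:=\operatorname{Proj}\bigoplus_{k\ge0}A_{ku}.$$
The map $\pi$ is proper and birational. There are finitely many maps $\vartheta_u$. They are projective and surjective with connected fibres, and birational for interior $u$.

For $y\in U$ put $\mathfrak D_y=\sigma+\sum_{y\in B_j}\Delta_j$. The orbits in $\varphi^{-1}(y)$ correspond to the faces $F$ of $\mathfrak D_y$. Let $\lambda(F)\subset\sigma^\vee$ be the inner normal cone of $F$. These cones form the normal fan $\Lambda_y$. The orbit $(y,F)$ has dimension $\dim\lambda(F)=n-\dim F$. For sufficiently divisible $k$, a local generator of $\mathcal O(\mathfrak D(ku))\chi^{ku}$ is nonzero on this orbit exactly when $u\in\lambda(F)$ [AH, §7].

A *presentation* of a T-variety $X$ consists of:

* a smooth projective variety $Y$ with a simple normal crossing divisor $B=\bigcup B_j$;
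* an identification $\mathbb C(X)=\operatorname{Frac}\mathbb C(Y)[M]$;
* a compatible finite open cover of $X$ by charts $X(\mathfrak D)$, where each $\mathfrak D$ is supported on $B$ and lives on the complement $U$ of some components of $B$.

Every T-variety has a presentation. Take a divisorial fan [AHS, Theorem 5.6] and pull it back to a log resolution of a projective model of its base.

Each map $\tilde X(\mathfrak D)\to X(\mathfrak D)\times Y$ is proper and affine, hence finite. So the $\tilde X(\mathfrak D)$ glue to the normalized graph $\tilde X$ of $X\dashrightarrow Y$, and $\pi:\tilde X\to X$ is projective.

### 2.4 Cells

The letter $Z$ always denotes a stratum of $(Y,B)$, that is, a connected component of some $\bigcap_{j\in J}B_j\setminus\bigcup_{j\notin J}B_j$. The open stratum is $Y^\circ$.

Take a chart with $Z\subset U$, a face $F$ of $\mathfrak D_y$ for $y\in Z$, and $u\in\operatorname{relint}\lambda(F)$. Let $F_j$ be the face of $\Delta_j$ on which $u$ is minimal. Let $C\subset N_{\mathbb Q}\times\mathbb Q^J$ be the cone generated by $(\sigma\cap u^\perp)\times0$ and the sets $F_j\times\{e_j\}$ for $j\in J$. Then $\dim C=\dim F+\operatorname{codim}Z$.

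We call $\alpha=(Z,C)$ a *cell* over $Z$, and put
$$C_\alpha=C,\qquad r(\alpha)=n-\dim F,\qquad e(\alpha)=\dim Z-\dim\vartheta_u(Z).$$
Let $O_\alpha\subset\tilde X$ be the union of the orbits $(y,F)$ with $y\in Z$. Let $W_\alpha$ be the closure of $\pi(O_\alpha)$. By Lemma 2 below, $e(\alpha)=\dim O_\alpha-\dim W_\alpha$.

Cells over $Y^\circ$ are called *tail cones* and denoted $\rho,\tau$. For a cone $C_0$ put
$$h(Z,C_0)=\sum_{\beta\text{ over }Z,\ C_0\le C_\beta}(L-1)^{r(\beta)}g(C_\beta/C_0).$$
For a cell $\alpha$ over $Z$, write $h(\alpha)=h(Z,C_\alpha)$.

### 2.5 The general recursion

For a finite cover of $X$ by invariant affine open sets $X_i$, we have
$$\operatorname{ih}(X)=\sum_{J\ne\emptyset}(-1)^{|J|-1}\operatorname{ih}\Big(\bigcap_{i\in J}X_i\Big).$$
The intersections are affine, and a divisorial fan lists their polyhedral divisors. Pure Hodge modules are also determined on an open cover. So it suffices to treat $X=X(\mathfrak D)$.

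Let $\Omega=\bigcup_y\Lambda_y$, a finite set of cones. For $\omega\in\Omega$ of dimension $d$, choose $u\in M\cap\operatorname{relint}\omega$ and define subsets of $Y_u$:
$$Q_\omega=\vartheta_u\{y:\omega\in\Lambda_y\},\qquad R_\omega=\vartheta_u\{y:\omega\text{ lies in a $d$-dimensional cone of }\Lambda_y\}.$$
We shall see that they are locally closed and, as varieties, independent of $u$. For $\eta\supset\omega$ in $\Omega$ and $u'\in\operatorname{relint}\eta$, there is a morphism $p_{\eta\omega}:Q_\eta\to Y_u$ sending $\vartheta_{u'}(y)$ to $\vartheta_u(y)$.

Choose $v\in N\cap\omega^\perp$ such that the only cones of $\Omega$ on which $v$ vanishes are those in $\operatorname{span}\omega$. Given classes $G_\eta\in K(R_\eta)$ for $\dim\eta>d$, define classes in $K(R_\omega)$ by
$$\Theta^\pm_\omega(G)=\sum_{\substack{\eta\supset\omega,\ \dim\eta>d\\ \pm v\ge0\text{ on }\eta}}(L-1)^{\dim\eta-d}\,(p_{\eta\omega})_!\big(G_\eta|_{Q_\eta}\big),$$
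$$\mathcal E^w_\omega(G)=\Big(L^{w-d}\,\mathbb D\,\Theta^-_\omega(G)-\Theta^+_\omega(G)\Big)_{<w-d}.$$
The maps $p_{\eta\omega}$ occurring here land in $R_\omega$. If $\mathfrak D$ belongs to a presentation, also put
$$\Phi_\omega=\sum_\alpha g(C_\alpha)\,(\vartheta_u|_Z)_![\mathbb Q_Z]\in K(R_\omega).$$
This sum is over the cells of the chart with $\lambda(F)\supset\omega$ and $\dim\lambda(F)=d$.

Finally, let $T_\omega\subset T$ be the subtorus with cocharacter lattice $N\cap\omega^\perp$. Lemma 3 gives an open subset $\mathcal X_\omega$ of the fixed locus $X^{T_\omega}$ and a geometric quotient $q:\mathcal X_\omega\to R_\omega$.

**Theorem A (any complexity).** *Let $X=X(\mathfrak D)$.*

*(a) Define $G_\omega=[I_{R_\omega}]$ if $\dim\omega=n$, and $G_\omega=\mathcal E^m_\omega(G)$ otherwise. Then*
$$\operatorname{ih}(X)=\sum_{\omega\in\Omega}(L-1)^{\dim\omega}\int_{Q_\omega}G_\omega .$$

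*(b) Suppose that $\mathfrak D$ belongs to a presentation and that all stabilizers in $X$ are connected. For $k\in\mathbb Z$ define, by descending induction on $d=\dim\omega$,*
$$S^k_\omega=\Big(\Phi_\omega-\sum_l\mathcal E_\omega^{m+l}(P^l)\Big)_{=m+k-d},\qquad P^k_\omega=\mathcal E^{m+k}_\omega(P^k)+S^k_\omega .$$
*Then $(-1)^{m+k}q^*S^k_\omega$ is the class on $\mathcal X_\omega$ of the sum of the simple summands of ${}^p\mathcal H^k(\pi_*IC_{\tilde X})$ supported in $X^{T_\omega}$. Every simple summand appears for some $\omega$.*

For $c=0$, take $v$ in the relative interior of the face of $\sigma$ dual to $\omega$. Then $\Theta^-_\omega=0$, and (a) is Stanley's recursion. Connected stabilizers can always be arranged by a finite quotient (Lemma 1).

**Corollary 1.** *Let $X$ be complete and given by a divisorial fan on $\mathbb P^c$. Suppose all nontrivial or empty coefficients lie on an arrangement of hyperplanes, not necessarily normal crossing. Then $IH^{\rm odd}(X)=0$, and $IH^{2j}(X)$ has type $(j,j)$. The Betti numbers are obtained by a finite computation from the polyhedra and the intersection poset.*

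### 2.6 Closed formulas

Fix a presentation with $c\ge1$. Let $\Sigma_0$ be the set of tail cones $\tau$ with $e(\tau)=c$. Thus $\tau\in\Sigma_0$ when $\vartheta_u$ is constant for $u\in\operatorname{relint}(\sigma^\vee\cap\tau^\perp)$. In that case $U=Y$.

For such $\tau$ and $u$, let $C_{Z,\tau}$ be the cone of the cell over $Z$ given by the face on which $u$ is minimal. Put
$$\Psi_\tau=\sum_Z[Z]\,g(C_{Z,\tau}).$$

**Theorem B (any complexity).** *Suppose every $\vartheta_u$ is an isomorphism or constant, as is automatic if $Y$ has Picard number one. For $\tau\in\Sigma_0$ put $a=c+\dim\tau$. There are Hodge structures $V^j_\tau$ of weight $j$ such that, for $k\ge0$,*
$$(-1)^{a+k}[V_\tau^{a+k}]=\Big(\sum_{\rho\in\Sigma_0,\ \rho\le\tau}(-1)^{\dim\tau/\rho}\,\Psi_\rho\,g((\tau/\rho)^\vee)\Big)_{=a+k},\qquad V_\tau^{a-k}\cong V_\tau^{a+k}(k).$$
*With $\mu_\tau=\sum_j(-1)^j[V^j_\tau]$, we have*
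$$\operatorname{ih}(X)=\sum_Z[Z]\,h(Z,0)-\sum_{\tau\in\Sigma_0}\mu_\tau\,h(\tau).$$
*If all stabilizers are connected, then $\pi_*I_{\tilde X}\cong I_X\oplus\bigoplus_{\tau,j}I_{W_\tau}\otimes V^j_\tau[-j]$.*

Now let $c=2$. By enlarging $B$ and blowing up points, we can always arrange:

$(*)$ $B$ contains every curve contracted by a map $\vartheta_u$ with $u$ interior to $\sigma^\vee$.

A cell $\alpha$ with $e(\alpha)=1$ is of one of two kinds. For complete $X$ we attach to it a class $\tilde h(\alpha)$.

* If $Z$ is a curve contracted by $\vartheta_u$, put $\tilde h(\alpha)=h(\alpha)$.
* If $\alpha=\rho$ is a tail cone, then $\vartheta_u$ extends to a fibration $f:Y\to\Gamma_\rho$ over a smooth projective curve (Lemma 7). For $b\in\Gamma_\rho$, choose any component of $f^{-1}(b)$, and let $Z_b$ be the stratum containing its general point. Put
$$\tilde h(\rho)=[\Gamma_\rho]\,h(\rho)+\sum_{b\in\Gamma_\rho}\big(h(Z_b,\rho)-h(\rho)\big).$$
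Only finitely many terms of this sum are nonzero.

**Theorem C (complexity two).** *Let $c=2$ and assume $(*)$. For $\tau\in\Sigma_0$ write $s=\dim\tau$.*

*(a) Suppose all stabilizers are connected. Let $\mathcal A$ be the set of cells with $e(\alpha)=1$, other than the cells $(Z,C_{Z,\tau})$ with $\tau\in\Sigma_0$. Then, up to Tate twists,*
$$\pi_*IC_{\tilde X}\cong IC_X\oplus\bigoplus_{\alpha\in\mathcal A}IC_{W_\alpha}^{\oplus\gamma(C_\alpha)}\oplus\bigoplus_{\tau\in\Sigma_0}IC_{W_\tau}\otimes V_\tau .$$
*For odd $s$ we have $V_\tau=(\mathbb Q[1]\oplus H^1(Y)\oplus\mathbb Q[-1])^{\oplus\gamma(\tau)}$. For even $s$ we have $V_\tau=\mathbb Q^{\kappa_\tau}$, where*
$$\kappa_\tau=g_{s/2-1}(\tau)+\sum_{\dim Z=1}\gamma(C_{Z,\tau})-\sum_{\rho\in\Sigma_0,\ \rho<\tau}\gamma(\rho)\gamma(\tau/\rho).$$

*(b) If $X$ is complete, with arbitrary stabilizers, then*
$$\boxed{\operatorname{ih}(X)=\sum_Z[Z]\,h(Z,0)-\sum_{e(\alpha)=1}\gamma(C_\alpha)\,L^{(\dim C_\alpha+1)/2}\,\tilde h(\alpha)-\sum_{\tau\in\Sigma_0}\nu_\tau\,h(\tau)}$$
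*where*
$$\nu_\tau=\begin{cases}\gamma(\tau)\,L^{(s+1)/2}\,\big(1-[H^1(Y)]+L\big)&\text{if $s$ is odd},\\[2pt] L^{s/2+1}\Big(g_{s/2-1}(\tau)-\sum_{\rho<\tau,\ e(\rho)\ge1}\gamma(\rho)\gamma(\tau/\rho)\Big)&\text{if $s$ is even}.\end{cases}$$

To obtain the Poincaré polynomial, replace the class of each Hodge structure $H$ of weight $j$ by $(-t)^j\dim H$.

**Corollary 2.** *Let $X$ be as in Theorem C(b). Let $v_j$ be the number of vertices of the polyhedral complex formed by the coefficients at $B_j$. The following are equivalent:*

1. $IH^{\rm odd}(X)=0$;
2. $IH^1(X)=IH^3(X)=0$;
3. *$H^1(Y)=0$, and every $B_j$ with $v_j\ge2$ is rational.*

## 3. Orbits and fibres

The following reduction is the one used for $c=1$ in [AL2].

**Lemma 1.** *It suffices to prove the theorems when all stabilizers are connected.*

*Proof.* Let $M(x)\subset M$ be the character lattice of $T/T_x$. Only finitely many such lattices occur. Choose $k>0$ with $k(M\cap M(x)_{\mathbb Q})\subset M(x)$ for all $x$. Let $X'=X/T[k]$, where $T[k]$ is the $k$-torsion subgroup.

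The torus acting on $X'$ has character lattice $kM$. The orbit of the image of $x$ has lattice $M(x)\cap kM$, which is saturated in $kM$. So all stabilizers in $X'$ are connected.

Passing to $X'$ replaces each $\mathfrak D$ by $k\mathfrak D$. This changes neither the fans $\Lambda_y$ nor the maps $\vartheta_u$, and it changes the cones $C_\alpha$ by linear isomorphisms. Finally, $IH_c^*(X')=IH_c^*(X)^{T[k]}=IH_c^*(X)$, because the connected group $T$ acts trivially on cohomology. ∎

**From now on all stabilizers are connected.**

Let $X=X(\mathfrak D)$. The *orbit cone* $\omega(x)$ is generated by the weights of the homogeneous functions not vanishing at $x$. We use these standard facts.

* The orbit $Tx$ has dimension $\dim\omega(x)$. The orbits in its closure correspond to the faces of $\omega(x)$.
* The set $X^{ss}(u)=\{x:u\in\omega(x)\}$ is open, with good quotient $q_u:X^{ss}(u)\to Y_u$.
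* The orbit $Tx$ is closed in $X^{ss}(u)$ exactly when $u\in\operatorname{relint}\omega(x)$.
* On $\pi^{-1}X^{ss}(u)$ we have $q_u\pi=\vartheta_u\varphi$.

**Lemma 2** (compare [AH, §10]).

*(a) If $\tilde x$ lies in the orbit $(y,F)$, then $\omega(\pi\tilde x)=\lambda(F)$.*

*(b) The map $\pi$ is injective on each fibre of $\varphi$. For $u\in\operatorname{relint}\omega(x)$, the map $\varphi$ sends $\pi^{-1}(x)$ bijectively onto $Y_x:=\vartheta_u^{-1}(q_u(x))$.*

*(c) Write $T=T'\times T_x$. Over some $T$-stable open neighbourhood of $x$, the map $\pi$ has the form $\mathrm{id}\times\pi_1:T'\times\tilde X_1\to T'\times X_1$.*

*Proof.* (a) For divisible $k$, the sheaf $\mathcal O(\mathfrak D(ku))$ is globally generated. So some element of $A_{ku}$ is nonzero at $\tilde x$ exactly when a local generator is.

(b) By (a), distinct orbits in $\varphi^{-1}(y)$ have distinct images, and $\pi$ preserves orbit dimensions. So $T_{\tilde x}$ has finite index in the connected group $T_{\pi\tilde x}$, and the two are equal. This proves injectivity.

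Clearly $\varphi(\pi^{-1}x)\subset Y_x$. Given $y\in Y_x$, take the face $F$ with $u\in\operatorname{relint}\lambda(F)$. The image of the orbit $(y,F)$ is a closed orbit of $X^{ss}(u)$ over $q_u(x)$. Hence it is $Tx$.

(c) The weights of the homogeneous functions nonzero at $x$ generate $M(x)$. After inverting finitely many of these functions, we get units whose weights form a basis of $M(x)$. They define an equivariant map from a neighbourhood of $x$ to $T/T_x\cong T'$. Let $X_1$ be its fibre through $x$, and put $\tilde X_1=\pi^{-1}X_1$. ∎

By (a), $\Omega$ is the set of orbit cones. Put
$$X_\omega=\{x:\omega(x)=\omega\},\qquad \mathcal X_\omega=\{x\in X^{T_\omega}:\omega(x)\supset\omega\}.$$
Then $\mathcal X_\omega$ is open in $X^{T_\omega}$, and $X_\omega$ is closed in $\mathcal X_\omega$.

**Lemma 3.** *For $u\in\operatorname{relint}\omega$, the set $R_\omega$ is locally closed in $Y_u$. The map $q_u$ restricts to a Zariski locally trivial $T/T_\omega$-torsor $q:\mathcal X_\omega\to R_\omega$, and $q^{-1}(Q_\omega)=X_\omega$.*

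*Proof.* By Lemma 2(a), $q_u(\mathcal X_\omega)=R_\omega$ and $q_u(X_\omega)=Q_\omega$.

The restriction of $q_u$ to $X^{T_\omega}\cap X^{ss}(u)$ is a good quotient onto a closed subset of $Y_u$. The orbits in $\mathcal X_\omega$ are closed and of maximal dimension in this locus. So each is a whole fibre of the restricted map. Hence $\mathcal X_\omega$ is saturated, $R_\omega$ is locally closed, and $q$ is a geometric quotient. In the neighbourhood given by Lemma 2(c), $q$ is the projection from $T'\times(X_1\cap\mathcal X_\omega)$ to its second factor. ∎

In particular, $R_\omega$ and $Q_\omega$ do not depend on $u$. For $\eta\supset\omega$, the invariant morphism $q_u:X_\eta\to Y_u$ descends to $p_{\eta\omega}$.

Now fix a presentation. Near $y\in Z$, choose an étale map from a Zariski neighbourhood of $y$ to $\mathbb A^c$ whose coordinates include equations of the $B_j$ through $y$. Over this neighbourhood, $\tilde X(\mathfrak D)$ is the pullback of the product of $\mathbb A^{\dim Z}$ with an affine toric variety. The cone of that toric variety is the cone of the cell given by $F=\mathfrak D_y$. This follows directly from the definition of $\tilde X(\mathfrak D)$.

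Thus $T\times Y^\circ\subset\tilde X$ is a toroidal embedding without self-intersection [KKMS]. Each chart is a union of its strata: the inclusion of the chart is affine, so the complement is a union of boundary divisors. The strata are the $O_\alpha$, and their cones are the $C_\alpha$. Each map $O_\alpha\to Z$ is Zariski locally trivial with fibre $(\mathbb C^*)^{r(\alpha)}$.

By (T1), the cohomology sheaves of $I_{\tilde X}$ on $O_\alpha$ are Zariski locally constant Tate variations. Hence they are constant, and
$$[I_{\tilde X}]|_{O_\alpha}=g(C_\alpha)[\mathbb Q_{O_\alpha}],\qquad \operatorname{ih}(\tilde X)=\sum_Z[Z]\,h(Z,0).\tag{1}$$

The set $\pi^{-1}\mathcal X_\omega$ is the union of the $O_\alpha$ occurring in $\Phi_\omega$. For each of them, $O_\alpha\to Z\times_{R_\omega}\mathcal X_\omega$ is bijective by Lemma 2. Base change gives
$$[\pi_*I_{\tilde X}]|_{\mathcal X_\omega}=q^*\Phi_\omega .\tag{2}$$
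In particular, the stalk at $x\in X_\omega$ has class
$$\sum_Z[Y_x\cap Z]\,g(C_Z),\qquad \dim C_Z=n-\dim\omega+\operatorname{codim}Z.\tag{3}$$
Here $Z$ runs over the strata meeting $Y_x$, and $C_Z$ is the cone of the cell over $Z$ with $\lambda(F)=\omega$.

By the decomposition theorem [BBD, Sa1], $\pi_*IC_{\tilde X}$ is the direct sum of its shifted perverse cohomologies. The $k$-th one is pure of weight $m+k$. Relative hard Lefschetz gives ${}^p\mathcal H^{-k}\cong{}^p\mathcal H^k(k)$. The connected group $T$ permutes the finitely many supports of simple summands, so each support is $T$-stable. By Lemma 2(c), a summand whose support is an orbit closure has constant coefficients.

## 4. Proof of Theorem A

We use Braden's theorem in the following form [Br, Theorem 1, formula (1), and the proof of Theorem 2]. Let $\mathbb C^*$ act on a normal affine variety $X$ with fixed locus $X^0$. Let $i_\pm:X^\pm\to X$ be the attracting and repelling sets, with limit maps $\ell_\pm:X^\pm\to X^0$. If a complex of mixed Hodge modules $P$ has weakly equivariant underlying complex, then
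$$\ell_{+!}\,i_+^*P\cong\ell_{-*}\,i_-^!P .$$
For a pure module $P$ of weight $w$ we have $\mathbb DP\cong P(w)$, and therefore
$$[\ell_{+!}i_+^*P]=L^w\,\mathbb D\,[\ell_{-!}i_-^*P].\tag{4}$$

**Proposition 4.** *Let $P$ be $IC_X$ or ${}^p\mathcal H^k(\pi_*IC_{\tilde X})$, and let $w$ be its weight. There are unique classes $G_\omega\in K(R_\omega)$ with $[P]|_{\mathcal X_\omega}=q^*G_\omega$. They satisfy*
$$G_\omega=\mathcal E^w_\omega(G)+S_\omega,$$
*where $S_\omega$ is pure of weight $w-\dim\omega$. The class $q^*S_\omega$ is that of the sum of the simple summands of $P$ supported in $X^{T_\omega}$.*

*Proof.* Put $d=\dim\omega$.

*Step 1: descent.* The map $q$ is smooth and surjective with connected fibres. So $q^*[d]$ sends distinct simple modules to distinct simple modules and raises weights by $d$. Hence $q^*$ is injective on Grothendieck groups. Also $\mathbb Dq^*=L^{-d}q^*\mathbb D$.

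By Lemma 2(c), the class $[P]|_{\mathcal X_\omega}$ is a pullback Zariski locally on $R_\omega$. Restriction to an open set keeps distinct simple modules distinct unless it kills them. So each simple constituent of this class is a pullback over some open set meeting its support. Intermediate extension commutes with $q^*[d]$, so the constituent is a pullback globally. This gives $G_\omega$.

*Step 2: weights.* Write $P=P'\oplus P''$, where $P'$ collects the simple summands supported in $X^{T_\omega}$. Then $P'|_{\mathcal X_\omega}$ is pure of weight $w$.

The restriction of $P''$ to $X^{T_\omega}$ has perverse cohomology only in degrees $j\le-1$. In degree $j$ its weights are at most $w+j$. Therefore $G_\omega=S_\omega+G''$, where $S_\omega$ is as in the statement and $G''$ has weights $<w-d$. By polarizability, $S_\omega=L^{w-d}\mathbb DS_\omega$.

*Step 3: localization.* Let $\mathbb C^*$ act through $v$. By the choice of $v$, the fixed locus is $X^{T_\omega}$. We have $X^\pm=\{x:\pm v\ge0\text{ on }\omega(x)\}$, and $\ell_\pm(x)$ has orbit cone $\omega(x)\cap v^\perp$.

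So $\ell_\pm^{-1}(\mathcal X_\omega)$ is the disjoint union of $\mathcal X_\omega$ and the sets $X_\eta$ indexed in $\Theta_\omega^\pm$. On these sets $q_u=q\circ\ell_\pm$. In particular, $p_{\eta\omega}$ lands in $R_\omega$.

The map $X_\eta\to Q_\eta\times_{R_\omega}\mathcal X_\omega$ is an equivariant map from a $T/T_\eta$-torsor to a $T/T_\omega$-torsor over $Q_\eta$. It is Zariski locally trivial with fibre the torus $T_\omega/T_\eta$. Pulling back along it and then pushing forward with compact support therefore multiplies a class by $(L-1)^{\dim\eta-d}$. Additivity and base change give
$$[\ell_{\pm!}i_\pm^*P]|_{\mathcal X_\omega}=q^*\big(G_\omega+\Theta^\pm_\omega(G)\big).$$

*Step 4: truncation.* By (4) and Step 1,
$$G_\omega+\Theta^+_\omega(G)=L^{w-d}\,\mathbb D\big(G_\omega+\Theta^-_\omega(G)\big).$$
The terms involving $S_\omega$ cancel, leaving
$$G''-L^{w-d}\mathbb DG''=L^{w-d}\mathbb D\Theta^-_\omega(G)-\Theta^+_\omega(G).$$
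The class $G''$ has weights $<w-d$, and $L^{w-d}\mathbb DG''$ has weights $>w-d$. Hence $G''=\mathcal E^w_\omega(G)$. ∎

*Proof of Theorem A.* The relation in Proposition 4 is linear, so we may multiply $[P]$ by a sign.

(a) Apply it to $[I_X]=(-1)^m[IC_X]$. If $\dim\omega=n$, then $\mathcal X_\omega$ is open in $X$ and smooth over $R_\omega$, so $G_\omega=[I_{R_\omega}]$. If $\dim\omega<n$, then $X^{T_\omega}\neq X$, so $S_\omega=0$. Now integrate $[I_X]$ over $X=\bigsqcup X_\omega$, using Lemma 3.

(b) Apply it to the classes $(-1)^{m+k}[{}^p\mathcal H^k(\pi_*IC_{\tilde X})]$, and call the resulting classes $P^k_\omega$ and $S^k_\omega$. By (2), $\sum_kP^k_\omega=\Phi_\omega$. Thus
$$\sum_kS^k_\omega=\Phi_\omega-\sum_l\mathcal E^{m+l}_\omega(P^l).$$
The classes $S^k_\omega$ have the distinct weights $m+k-d$, which gives the recursion. A summand with support $W$ appears when $\omega$ is the orbit cone of a general point of $W$. ∎

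*Proof of Corollary 1.* Each $U$ is affine or equal to $\mathbb P^c$. The map $\vartheta_u$ is constant if $U=\mathbb P^c$ and $\deg\mathfrak D(u)=0$, and is an isomorphism otherwise. So each $Q_\omega$ and each $R_\omega$ is a point or a locally closed union of strata of the arrangement. Each $p_{\eta\omega}$ is an inclusion or a map to a point.

On such a set $R$, consider the $\mathbb Z[L^{\pm1}]$-span of the constant sheaves on strata, extended by zero. These spans are preserved by the restrictions and pushforwards in the recursion.

A second basis consists of the classes $[\mathbb Q_{\Pi\cap R}]$, where $\Pi$ is a flat whose open stratum lies in $R$. The two bases are related by Möbius inversion. The set $\Pi\cap R$ is smooth and closed in $R$. So $[\mathbb Q_{\Pi\cap R}]$ is pure of weight $\dim\Pi$, and $\mathbb D$ multiplies it by $L^{-\dim\Pi}$.

Duality and truncation therefore preserve the spans and are explicit. The initial classes are constant sheaves on open subsets of $\mathbb P^c$. So $\operatorname{ih}(X)\in\mathbb Z[L^{\pm1}]$, and purity finishes the proof. ∎

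## 5. Proof of Theorem B

The next two lemmas hold for any presentation with $c\geq1$.

**Lemma 5.**

*(a) If $e(\alpha)=\dim Z$, then $\pi(O_\alpha)$ is a single orbit and $\operatorname{ih}(W_\alpha)=h(\alpha)$.*

*(b) The map $\tau\mapsto o_\tau:=\pi(O_\tau)$ is a bijection from $\Sigma_0$ to the set of orbits over which $\pi$ has $c$-dimensional fibres. The orbit $o_\tau$ has codimension $c+\dim\tau$, and the stalk of $\pi_*I_{\tilde X}$ there has class $\Psi_\tau$.*

*(c) Let $\rho\in\Sigma_0$. Every tail cone $\tau\ge\rho$ lies in $\Sigma_0$, and the corresponding $o_\tau$ are exactly the orbits of $W_\rho$. The stalk of $I_{W_\rho}$ on $o_\tau$ has class $g(\tau/\rho)$.*

*Proof.* (a) The set $\vartheta_u(Z)$ is a point, and $\pi(O_\alpha)$ is the closed orbit of $X^{ss}(u)$ over it.

Fix $y\in Z$. By the local toric model, the closure of the orbit $(y,F)$ in $\tilde X$ is a toric variety whose cones are the $C_\beta/C_\alpha$, for the cells $\beta$ over $Z$ with $C_\beta\ge C_\alpha$. It maps properly onto $W_\alpha$, and injectively by Lemma 2(b). This finite birational map preserves intersection complexes. Now apply (T1).

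(b) By Lemma 2(b), the fibre over $x$ has dimension $c$ exactly when $\vartheta_u$ is constant for $u\in\operatorname{relint}\omega(x)$. In that case $Y_x=Y$. Over $Y^\circ$ the fibre lies in $O_\tau$ for the unique $\tau$ with $\lambda(\tau)=\omega(x)$. The stalk is given by (3).

(c) By the proof of (a), $W_\rho$ is the bijective image of the toric variety with cones $\tau/\rho$. For $\tau\ge\rho$, the set $\pi(O_\tau)\subset W_\rho$ is an irreducible finite union of orbits of equal dimension. So it is a single orbit, and $\tau\in\Sigma_0$. The stalk is given by (T1). ∎

For an irreducible closed $T$-stable subset $W\subset X$, let $c(W)$ be the codimension in $W$ of a general orbit. Let $e(W)$ be the dimension of $\pi^{-1}(x)$ for general $x\in W$.

**Lemma 6.** *We have $e(W)+c(W)\le c$. If $W\ne X$ is the support of a simple summand of ${}^p\mathcal H^k(\pi_*IC_{\tilde X})$, then $|k|\le e(W)-1$.*

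*Proof.* Work in a chart, and let $\omega$ be the orbit cone of a general point of $W$. The set $q(W\cap X_\omega)\subset Y_u$ has dimension $c(W)$. By Lemma 2(b), the fibre of $\vartheta_u$ over its general point has dimension $e(W)$. This gives the first inequality.

The restriction of $IC_{\tilde X}$ to $\pi^{-1}W$ lies in perverse degrees $\le-1$. Over a dense open subset of $W$, pushforward raises perverse degrees by at most $e(W)$ [BBD, 4.2.4]. So $k\le e(W)-1$. Relative hard Lefschetz gives the same bound for $-k$. ∎

*Proof of Theorem B.* If $Y$ has Picard number one, then each $U$ is affine or equal to $Y$, and a semiample divisor on $Y$ is ample or torsion. So the hypothesis holds in that case.

Under the hypothesis, $\pi$ is finite, hence an isomorphism, away from the orbits $o_\tau$. So
$$\pi_*I_{\tilde X}\cong I_X\oplus\bigoplus_{\tau\in\Sigma_0}\bigoplus_j I_{W_\tau}\otimes V_\tau^j[-j]$$
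for some Hodge structures $V^j_\tau$ of weight $j$. Relative hard Lefschetz gives their symmetry. The formula for $\operatorname{ih}(X)$ follows from (1) and Lemma 5(a).

Let $\xi_\tau$ be the class of the stalk of $I_X$ on $o_\tau$. This stalk lives in degrees $<c+\dim\tau$, and its weights are bounded by its degrees. So $\xi_\tau$ has weights $<c+\dim\tau$. Taking stalks and using Lemma 5 gives
$$\Psi_\tau=\xi_\tau+\sum_{\rho\in\Sigma_0,\ \rho\le\tau}\mu_\rho\,g(\tau/\rho).$$
The set $\Sigma_0$ is closed under passing to larger cones, so (T2) inverts this relation:
$$\mu_\tau=\sum_{\rho\in\Sigma_0,\ \rho\le\tau}(-1)^{\dim\tau/\rho}\,(\Psi_\rho-\xi_\rho)\,g((\tau/\rho)^\vee).$$
Each product $\xi_\rho\,g((\tau/\rho)^\vee)$ has weights $<c+\dim\rho+\dim\tau/\rho=a$. Taking the parts of weight $a+k$ for $k\ge0$ proves the theorem. ∎

**The case $c=1$.** Here $\Psi_\rho$ has weights at most $\dim\rho+1$, and its part of that weight is $\gamma(\rho)L^{(\dim\rho+1)/2}$. So only $\rho=\tau$ contributes in Theorem B, and
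$$\operatorname{ih}(X)=\operatorname{ih}(\tilde X)-\sum_{\tau\in\Sigma_0}\gamma(\tau)\,L^{(\dim\tau+1)/2}\,h(\tau).\tag{5}$$
On Betti numbers this is [ABL, Theorem C].

## 6. Complexity two

### Proof of Theorem C(a)

By Lemma 6, a support $W\ne X$ has $(e(W),c(W))$ equal to $(1,1)$, $(1,0)$ or $(2,0)$. In the first two cases the perverse degree $k$ is $0$. In the third case $|k|\le1$, and $W=W_\tau$ for some $\tau\in\Sigma_0$.

Fix an irreducible closed $T$-stable set $W$ of one of these three types, and put $a=\operatorname{codim}W$. Restrict $\pi_*I_{\tilde X}$ to a small smooth dense open subset of $W$. There all cohomology sheaves are variations of mixed Hodge structure, and we speak of their pointwise weights.

* A summand in perverse degree $k$ with support $W$ contributes a pure variation of weight $a+k$, with sign $(-1)^{a+k}$.
* A summand in perverse degree $k$ with strictly larger support contributes only in degrees, and hence weights, at most $a+k-1$.

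So the summands with support $W$ are read off from the part of (2) of weight $\ge a$. The only correction comes from larger supports $W_\rho$, with $\rho\in\Sigma_0$, in perverse degree $1$. It affects only weight $a$. By Lemma 5(c), it occurs only when $e(W)=2$.

Let $x\in W$ be general. Let $\omega$ be its orbit cone in some chart, and put $s=n-\dim\omega$.

**Type $(1,1)$.** Here $a=s+1$. The set $q(W\cap X_\omega)$ is a curve with two-dimensional preimage in $U$. So $Y_u$ is a curve and $Y_x$ is a general fibre of $\vartheta_u$. Hence $\omega=\lambda(\rho)$ and $W=W_\rho$ for a unique tail cone $\rho$, and $e(\rho)=1$. Conversely, every tail cone with $e(\rho)=1$ gives a set of this type. Such a cone is nonzero, since $\pi$ is birational.

The curve $Y_x$ is irreducible and avoids the point strata. The points of $Y_x\cap B$ contribute weights $\le s$ to (3). Over an open subset of $Y_u$, the class $(\vartheta_u|_{Y^\circ})_![\mathbb Q]$ equals $L[\mathbb Q]$ plus terms of lower weight. So the part of (2) of weight $\ge a$ is $\gamma(\rho)L^{a/2}[\mathbb Q]$. This gives $\gamma(\rho)$ copies of $IC_{W_\rho}$, with constant coefficients.

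**Type $(1,0)$.** Here $W$ is an orbit closure and $a=s+2$. If $C_Z\ne0$, the term of (3) indexed by $Z$ has weights at most
$$2\dim(Y_x\cap Z)+s+\operatorname{codim}Z-1 .$$
This bound is less than $a$ unless $Z$ is a curve contained in $Y_x$. In that case the part of weight $\ge a$ is $\gamma(C_Z)L^{a/2}$.

If $C_Z=0$, then $s=0$ and $Z=Y^\circ$. Then $Y_x\cap Z$ is finite by $(*)$, so this term has weight $0<a$.

Thus $IC_W$ has multiplicity $\sum\gamma(C_\alpha)$, summed over the cells $\alpha$ over curves with $e(\alpha)=1$ and $W_\alpha=W$. As $W$ varies, these are exactly the cells of $\mathcal A$ over curves. Indeed, the remaining contracted cells over curves map to an orbit $o_\tau$, so they are the cells $(Z,C_{Z,\tau})$.

**Type $(2,0)$.** Here $W=W_\tau$, $s=\dim\tau\ge1$ and $a=s+2$. Write
$$\Psi_\tau=[Y]\,g(\tau)+\sum_{Z\ne Y^\circ}[Z]\big(g(C_{Z,\tau})-g(\tau)\big).$$
We have $[H^3(Y)]=L[H^1(Y)]$. By the weight bound on $g$, the part of $\Psi_\tau$ of weight $\ge a$ is
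$$\begin{cases}\gamma(\tau)\,L^{(s+1)/2}\big(L-[H^1(Y)]\big)&\text{if $s$ is odd},\\[2pt] \big(g_{s/2-1}(\tau)+\sum_{\dim Z=1}\gamma(C_{Z,\tau})\big)L^{s/2+1}&\text{if $s$ is even}.\end{cases}$$
The part of weight $a+1$ shows that $IC_{W_\tau}$ has multiplicity $\gamma(\tau)$ in perverse degree $1$. By relative hard Lefschetz, the same holds in degree $-1$.

Apply this to each $\rho<\tau$ in $\Sigma_0$. By Lemma 5(c), the degree-one summands on $W_\rho$ contribute $\gamma(\rho)L^{(\dim\rho+3)/2}g(\tau/\rho)$ to the stalk at $x$. The part of weight $a$ of this class is $\gamma(\rho)\gamma(\tau/\rho)L^{a/2}$. It vanishes unless $s$ is even.

Subtracting these contributions leaves, in perverse degree $0$, the space $H^1(Y)^{\oplus\gamma(\tau)}$ for odd $s$ and $\mathbb Q^{\kappa_\tau}$ for even $s$. ∎

### The non-toric supports

**Lemma 7.** *Let $X$ be complete of complexity two, and let $\rho$ be a tail cone with $e(\rho)=1$. The corresponding maps $\vartheta_u$ glue to a fibration $f:Y\to\Gamma_\rho$, and*
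$$\operatorname{ih}(W_\rho)=\tilde h(\rho)-\sum_{\tau\in\Sigma_0,\ \tau>\rho}\gamma(\tau/\rho)\,L^{(\dim\tau-\dim\rho+1)/2}\,h(\tau).$$

*Proof.* We construct a presentation of $W=W_\rho$ over a curve.

The charts meeting $W$ are those with $\rho\le\sigma$. In such a chart put $\omega=\sigma^\vee\cap\rho^\perp$. The closure of $O_\rho$ in $\tilde X(\mathfrak D)$ is $\operatorname{Spec}_U\bigoplus_{u\in\omega}\mathcal O(\mathfrak D(u))\chi^u$. Hence
$$W\cap X(\mathfrak D)=\operatorname{Spec}\bigoplus_{u\in\omega\cap M}A_u .$$
For $u\in\operatorname{relint}\omega$, the function field of the curve $Y_u$ is therefore $K'=\mathbb C(W)^T\subset\mathbb C(Y)$. It does not depend on the chart.

The closure of $O_\rho$ in $\tilde X$ is complete, so it surjects onto $Y$. Thus the sets $U$ of these charts cover $Y$. The maps $\vartheta_u$ glue to $f:Y\to\Gamma_\rho$, where $\Gamma_\rho$ is the smooth projective model of $K'$. By properness, $U=f^{-1}f(U)$.

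The generic stabilizer of $W$ is connected. So the torus with character lattice $M'=M\cap\rho^\perp$ acts effectively on $W$. Choose a homomorphism $u\mapsto\psi_u$ from $M'$ to $\mathbb C(Y)^*$ with $\psi_u\chi^u\in\mathbb C(W)$. Then $A_u\subset K'\psi_u\chi^u$ for all $u\in\omega\cap M$.

A multiple of the semiample divisor $\mathfrak D(u)+\operatorname{div}\psi_u$ is thus generated by sections lying in $K'$. It follows that
$$\mathfrak D(u)+\operatorname{div}\psi_u=f^*\mathfrak D'(u)$$
for a unique $\mathbb Q$-divisor $\mathfrak D'(u)$ on $f(U)$. This divisor is semiample, it is big for $u\in\operatorname{relint}\omega$, and its space of sections is identified with $A_u$.

Let $E$ be any component of $f^{-1}(b)$, with multiplicity $l$. Let $\Delta_E$ be the coefficient of $\mathfrak D$ at $E$, which is $\sigma$ if $E\not\subset B$. The coefficient of $\mathfrak D'(u)$ at $b$ is
$$\frac1l\big(\min\langle u,\Delta_E\rangle+\operatorname{ord}_E\psi_u\big).$$
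So $\mathfrak D'$ is a proper polyhedral divisor, and $W\cap X(\mathfrak D)=X(\mathfrak D')$. Its coefficient at $b$ is the image of $\Delta_E$ modulo $\operatorname{span}\rho$, up to a translation and a dilation that do not depend on the chart.

We have obtained a presentation of $W$ over $\Gamma_\rho$. Over $b$, its cells correspond to the cells $\beta$ over $Z_b$ with $\rho\le C_\beta$. They have the same orbit dimension $r(\beta)$, and their $g$-polynomial is $g(C_\beta/\rho)$. When $E\not\subset B$, this uses $g(C\times\mathbb Q_{\ge0})=g(C)$. By (1), $\operatorname{ih}(\tilde W)=\tilde h(\rho)$.

The tail cones of $W$ are the cones $\tau/\rho$. Such a cone is contracted exactly when the corresponding $Y_u$ is a point, that is, when $\tau\in\Sigma_0$. Now apply (5) to $W$. ∎

### Proof of Theorem C(b)

Take cohomology in (a). Purity fixes the Tate twists. By (1) and Lemma 5(a),
$$\operatorname{ih}(X)=\sum_Z[Z]\,h(Z,0)-\sum_{\alpha\in\mathcal A}\gamma(C_\alpha)L^{(\dim C_\alpha+1)/2}\operatorname{ih}(W_\alpha)-\sum_{\tau\in\Sigma_0}\mu_\tau h(\tau).$$
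Here $\mu_\tau=\nu_\tau$ for odd $s$, and $\mu_\tau=\kappa_\tau L^{s/2+1}$ for even $s$.

A cell $\alpha=(Z,C_{Z,\tau})$ over a curve has $e(\alpha)=1$ and $\dim C_\alpha=s+1$. Since $W_\alpha=W_\tau$, it also has $h(\alpha)=h(\tau)$. We may therefore move the terms $\gamma(C_{Z,\tau})$ of $\kappa_\tau$ into the middle sum. That sum then runs over all cells with $e(\alpha)=1$.

Finally, substitute Lemma 5(a) for the cells over curves and Lemma 7 for the tail cones. Each pair $\rho<\tau$ with $e(\rho)=1$ and $\tau\in\Sigma_0$ adds $\gamma(\rho)\gamma(\tau/\rho)L^{s/2+1}h(\tau)$. These terms combine with the remaining terms of $\kappa_\tau$ to give $\nu_\tau$. ∎

### Proof of Corollary 2

In Theorem C(b), every term other than $[Y^\circ]h(Y^\circ,0)$ has weights $\le2m-2$. The polynomial $h(Y^\circ,0)$ is monic of degree $n$. Comparing the parts of weight $2m-1$ and using Poincaré duality gives $\dim IH^1(X)=b_1(Y)$.

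We may therefore assume $b_1(Y)=0$. Then every $\Gamma_\rho$ is rational, and both correction sums are polynomials in $L$. Let $Z_j$ be the open stratum of $B_j$. The part of $\operatorname{ih}(X)$ of odd weight is
$$-\sum_j[H^1(B_j)]\,\big(h(Z_j,0)-h(Y^\circ,0)\big).$$

If $v_j=1$, the complex over $B_j$ is a translate of the complete fan of tail cones. Each $C_\alpha$ is then the product of a tail cone and a ray, so the difference vanishes. This proves (3)⇒(1). The implication (1)⇒(2) is trivial.

A polyhedron of dimension $k$ over $B_j$ contributes a polynomial of degree at most $n-k+k/2$ to $h(Z_j,0)$. So the difference has degree at most $n$, and its coefficient of $L^n$ is $v_j-1$. Since $m=n+2$, Poincaré duality gives
$$\dim IH^3(X)=\dim IH^{2n+1}(X)=\sum_j(v_j-1)\,b_1(B_j).$$
This proves (2)⇒(3). ∎

## 7. Two checks

**A hyperbolic action.** Let $X=\{xy=zw\}\subset\mathbb C^4$, with $\mathbb C^*$ acting by weights $(1,-1,0,0)$. Then $U=\mathbb C^2$. For $\omega=0$ we have $R_\omega=\{zw=0\}$ and $\Theta^\pm_\omega=(L-1)[\mathbb Q_{R_\omega}]$.

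Write $[\mathbb Q_{R_\omega}]=\varepsilon-\delta$. Here $\varepsilon$ is the sum of the constant sheaves on the two axes, of weight $1$, and $\delta$ is the skyscraper at the origin, of weight $0$. Theorem A gives
$$G_\omega=\Big(L^3(L^{-1}-1)(L^{-1}\varepsilon-\delta)-(L-1)(\varepsilon-\delta)\Big)_{<3}=[\mathbb Q_{R_\omega}]+L\delta .$$
This agrees with the impure restriction $\mathbb Q_{R_\omega}\oplus\mathbb Q_0[-2]$ recorded in [Br, §1, Remark 5].

**The six-dimensional quadric.** Let $X=\{\sum_{i=1}^4x_iy_i=0\}\subset\mathbb P^7$, with its four-dimensional torus. Then $Y=\mathbb P^2$, and $B$ consists of four general lines. The tail cones form the fan over the faces of a 4-cube, and all nonzero ones lie in $\Sigma_0$. Formula (1) gives
$$\operatorname{ih}(\tilde X)=1+17L+57L^2+90L^3+57L^4+17L^5+L^6.$$
Theorem C(a) gives the following contributions.

| $\dim\tau$ | number of cones | $\mu_\tau$ | $W_\tau$ |
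|---|---|---|---|
| 1 | 16 | $L+L^2$ | $\mathbb P^3$ |
| 2 | 32 | $(1+1-2)L^2=0$ | $\mathbb P^2$ |
| 3 | 24 | $L^2+L^3$ | $\mathbb P^1$ |
| 4 | 8 | $(4+3-6)L^3=L^3$ | point |

Subtracting them leaves $1+L+L^2+2L^3+L^4+L^5+L^6$, which is the class of the quadric.
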